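# Flag Leibniz rules by iteration: a short proof of the Benea–Zhai theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the multi-parameter flag Leibniz rule of Benea and Zhai. It covers every tree, any number of parameters, all dimensions, mixed norms, and the $L^1$ and $L^\infty$ endpoints. The theorem follows by iterating one bilinear inequality that remains valid for Lebesgue exponents below 1. We also show that our conditions on the exponents are necessary. This corrects the order of the indices in the original statement.

## 1. Introduction

### 1.1. The theorem

We work on $\mathbb R^{\mathbf d}=\mathbb R^{d_1}\times\dots\times\mathbb R^{d_N}$ and write $[N]=\{1,\dots,N\}$. For $p=(p^1,\dots,p^N)\in(0,\infty]^N$ put
$$\|f\|_p=\Big\|\cdots\|f\|_{L^{p^N}(dx_N)}\cdots\Big\|_{L^{p^1}(dx_1)}.$$
Relations between exponents are understood componentwise. For $s\in[0,\infty)^N$, let $D^s$ be the Fourier multiplier with symbol $\prod_j|\xi_j|^{s_j}$, where $|\xi_j|^0=1$.

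We call $s$ **$p$-admissible** if, for each $j$,
$$s_j\in\{0,2,4,\dots\}\qquad\text{or}\qquad \min(p^j,\dots,p^N)>\frac{d_j}{d_j+s_j}.\tag{1}$$

Fix a finite rooted tree with leaves $1,\dots,n$. Attach an order $\beta^v\in[0,\infty)^N$ to each internal vertex $v$. Define
$$T_l=f_l\quad(l\text{ a leaf}),\qquad T_v=D^{\beta^v}\Big(\prod_{w\text{ child of }v}T_w\Big),$$
and let $T(f_1,\dots,f_n)$ be the value at the root. Let $L(v)$ be the set of leaves below $v$. Given exponents $p_1,\dots,p_n$, put
$$\frac1{p_v}=\sum_{l\in L(v)}\frac1{p_l},\qquad \frac1r=\sum_{l=1}^n\frac1{p_l}.$$

Select one child of every internal vertex, and let $\delta(v)$ be the leaf reached from $v$ by following the selections. Let $\mathcal D$ be the set of maps $\delta$ obtained in this way. For $\boldsymbol\delta=(\delta_1,\dots,\delta_N)\in\mathcal D^N$, the leaf $l$ receives the order $\alpha_l(\boldsymbol\delta)$ whose $j$-th component is $\sum_{v:\,\delta_j(v)=l}\beta^v_j$.

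**Theorem 1 (flag Leibniz rule).** *Let $p_1,\dots,p_n\in[1,\infty]^N$, and suppose that $\beta^v$ is $p_v$-admissible for every internal vertex $v$. Then, for all Schwartz functions $f_1,\dots,f_n$,*
$$\|T(f_1,\dots,f_n)\|_r\lesssim\sum_{\boldsymbol\delta\in\mathcal D^N}\ \prod_{l=1}^n\big\|D^{\alpha_l(\boldsymbol\delta)}f_l\big\|_{p_l}.\tag{2}$$

This is Theorem 1.1 of Benea and Zhai [2], with an indexing correction explained in §1.4.

### 1.2. Earlier work

For one parameter and two factors, (2) is the Kato–Ponce inequality, which goes back to [5, 6]. The sharp restriction for $r<1$ is due to Grafakos–Oh [4] and Muscalu–Schlag [9]. Bourgain and Li [3] proved the $L^\infty$ endpoint, and Oh and Wu [10] proved the $L^1$ endpoints.

The bi-parameter rule is due to Muscalu, Pipher, Tao and Thiele [8]. Its mixed-norm form in the quasi-Banach range is due to Benea–Muscalu [1], and to Oh–Wu [10] at the endpoints.

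These rules cannot be iterated once an intermediate exponent $p_v^j$ is below 1. Muscalu [7] introduced flag paraproducts to deal with this in one parameter, away from the endpoints.

The only proof of the general theorem that we know is that of [2]. It splits the frequency space of all $n$ inputs into cones and applies the Bourgain–Li method inside an induction on the tree. The induction carries three statements for $N=1$ and six for $N=2$, with subcases according to the positions of the dominant leaves.

### 1.3. What is new

We show that plain iteration does work, in a suitable norm. The obstacle is that Littlewood–Paley projections are unbounded on $L^p$ for $p<1$, so the output of an inner vertex cannot be decomposed afresh. We therefore decompose only the leaves and carry their decompositions up the tree. Products of pieces have spectra in balls rather than annuli, and balls are enough.

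For functions equipped with such a decomposition, we define quasi-norms $\|\cdot\|_{s,p}$ and prove a two-factor Leibniz rule with no requirement that $p\ge1$ (Proposition 6). There are no cones and no cases depending on the tree, and all $N$ parameters are treated at once. The proof of Theorem 1 occupies §§2–4. It uses only Fourier series, geometric series, and the inequalities of Hölder, Minkowski and Fatou. No case of the Kato–Ponce inequality is assumed.

Several ingredients are borrowed:

- The remainder $D^s(fg)-fD^sg-gD^sf$ appears in [6].
- Summing its pieces by interpolation of Besov norms is the idea of [3]. It is carried out one parameter at a time in [10, 2].
- The Fourier expansion of a truncation of $|\xi|^s$ is used in [4, 9, 2].
- Series whose terms have spectra in balls are classical in the theory of Besov spaces, where they are called Nikol'skii representations.

We also prove a converse. If the only child of a vertex is internal, the two vertices can be merged and their orders added, which changes neither side of (2). So one may always assume that distinct internal vertices have distinct sets $L(v)$.

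**Theorem 2 (sharpness).** *Let $p_1,\dots,p_n\in[1,\infty]^N$, and suppose that distinct internal vertices have distinct sets $L(v)$. If (2) holds for all Schwartz functions, then every $\beta^v$ is $p_v$-admissible.*

### 1.4. Comparison with the statement printed in [2]

Apart from even orders, our hypothesis says that $p_v^i>d_j/(d_j+\beta_j^v)$ whenever $i\ge j$. The statement printed in [2] asks for this whenever $i\le j$. It is thus Theorem 1 for the mixed norm in which $x_1$ is integrated first, whereas [2] defines the norm with $x_N$ integrated first.

This is a slip of indexing. The order in (1) is the one found in [1, Theorem 2], and it is the one that the computation in [2, §4.2] requires.

The correction cannot be avoided. Take $N=2$, $d_1=d_2=1$, $T=D^{(1/2,\,2)}(f_1f_2)$ and $p_1=p_2=(\infty,1)$. These satisfy the printed conditions. For real $\phi\in C_c^\infty(0,1)$, $\phi\neq0$, let
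$$f_1=f_2=\sum_{a=1}^R\phi(x_1-a)\phi(x_2-a).$$
The kernel of the half-derivative is $c|y|^{-3/2}$ away from the origin. Hence the right side of (2) is bounded in $R$, while the left side is $\gtrsim(\sum_{a\le R}a^{-3/4})^2$.

By Theorem 2, Theorem 1 covers every case in which (2) is true, under either reading. Our set $\mathcal D$ is the one used in [2], where the selected child may be a leaf, as in the 144-term example there.

## 2. Three lemmas

A function is *band-limited* if $f(x)=\int e^{ix\cdot\xi}\,d\hat f(\xi)$ for a compactly supported finite complex measure $\hat f$. The support of $\hat f$ is the *spectrum* of $f$. For band-limited $f,g$ and continuous $m$, set
$$B_m(f,g)(x)=\iint m(\xi,\eta)e^{ix\cdot(\xi+\eta)}\,d\hat f(\xi)\,d\hat g(\eta).$$

If $0<\rho\le\min(1,r^1,\dots,r^N)$, then $\|f\|_r^\rho=\||f|^\rho\|_{r/\rho}$ is countably subadditive in $f$.

For $J\subset[N]$, let $s_J$ be the vector that agrees with $s$ on $J$ and vanishes elsewhere.

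In each dimension fix a smooth function $\chi$ equal to 1 for $|\xi|\le2$ and to 0 for $|\xi|\ge3$. Put $\psi(\xi)=\chi(\xi)-\chi(2\xi)$.

Let $0<\rho\le1$ and $U,V\subset\mathbb R^d$. The **$\rho$-cost** of a symbol $m$ on $U\times V$ is the infimum of $\|c\|_{\ell^\rho}$ over all countable expansions
$$m(\xi,\eta)=\sum_\nu c_\nu e^{i(y_\nu\cdot\xi+z_\nu\cdot\eta)}\qquad(\xi\in U,\ \eta\in V),$$
with $y_\nu,z_\nu\in\mathbb R^d$. The cost is submultiplicative, its $\rho$-th power is countably subadditive, and the constant 1 has cost at most 1.

**Lemma 3 (sums of translates).** *Let $p,q,r\in(0,\infty]^N$ satisfy $1/r=1/p+1/q$, and put $\rho_j=\min(1,r^j,\dots,r^N)$. Suppose that $m_j$ has $\rho_j$-cost at most $C_j$ on $U_j\times V_j$, and let $m=\prod_jm_j(\xi_j,\eta_j)$. If $f$ and $g$ have spectra in $\prod_jU_j$ and $\prod_jV_j$, then*
$$\|B_m(f,g)\|_r\le C_1\cdots C_N\,\|f\|_p\|g\|_q.$$

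*Proof.* Expanding each $m_j$ gives
$$|B_m(f,g)(x)|\le\sum_{\nu_1,\dots,\nu_N}|c^1_{\nu_1}\cdots c^N_{\nu_N}|\,|f(x+y_\nu)|\,|g(x+z_\nu)|,$$
where the $j$-th components of $y_\nu$ and $z_\nu$ depend only on $\nu_j$. We show by induction on $N$ that, for any measurable $f,g$, the $L^r$ quasi-norm of the right side is at most $\prod_j\|c^j\|_{\ell^{\rho_j}}\|f\|_p\|g\|_q$. The case $N=0$ is trivial.

Write the sum as $\sum_{\nu_1}|c^1_{\nu_1}|h_{\nu_1}$. Apply the induction hypothesis for each fixed $x_1$, and then Hölder's inequality and translation invariance in $x_1$. This gives
$$\|h_{\nu_1}\|_r\le\prod_{j\ge2}\|c^j\|_{\ell^{\rho_j}}\,\|f\|_p\|g\|_q.$$
Now sum in $\nu_1$, using the subadditivity of $\|\cdot\|_r^{\rho_1}$. ∎

Taking $g=1$ and $q=(\infty,\dots,\infty)$ gives the same lemma for linear multipliers.

For $t>0$ put
$$\sigma_t(\xi,\eta)=|\xi+\eta|^t-|\xi|^t-|\eta|^t.$$

**Lemma 4 (two symbols).** *Let $0<\rho\le1$ and $t>0$. Suppose that $t$ is an even integer or that $(d+t)\rho>d$. Then there is $\varepsilon\in(0,t)$ such that, uniformly in $\mu,\lambda>0$, the following hold on $\{|\xi|\le\mu\}\times\{|\eta|\le\lambda\}\subset\mathbb R^d\times\mathbb R^d$:*

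*(a) $|\xi|^t$ has $\rho$-cost $\lesssim\mu^t$;*

*(b) $\sigma_t$ has $\rho$-cost $\lesssim\mu^\varepsilon\lambda^{t-\varepsilon}+\mu^{t-\varepsilon}\lambda^\varepsilon$.*

*Proof.* Let $(c_\nu)_{\nu\in\mathbb Z^d}$ be the Fourier coefficients of $|\xi|^t\chi(\xi)$ on $[-\pi,\pi]^d$. If $t$ is even, they decay rapidly. In general,
$$|\xi|^t\chi(\xi)=\sum_{k\ge0}2^{-kt}\psi_t(2^k\xi),\qquad \psi_t=|\cdot|^t\psi\in C_c^\infty,$$
and therefore
$$|c_\nu|\lesssim\sum_{k\ge0}2^{-k(d+t)}(1+2^{-k}|\nu|)^{-d-t-1}\lesssim(1+|\nu|)^{-d-t}.$$
Under either hypothesis we can thus choose $0<\varepsilon<\min(1,t)$ with
$$\sum_\nu|c_\nu|^\rho(1+|\nu|)^{\varepsilon\rho}<\infty.\tag{3}$$
We have $|\xi|^t=\sum_\nu c_\nu e^{i\nu\cdot\xi}$ for $|\xi|\le2$. This gives (a) for $\mu=1$, and then for all $\mu$ by scaling.

For (b), symmetry and scaling reduce us to $\mu\le\lambda=1$. Using the same series at the four points $\xi+\eta$, $\xi$, $\eta$ and $0$, we obtain
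$$\sigma_t(\xi,\eta)=\sum_\nu c_\nu\,(e^{i\nu\cdot\xi}-1)(e^{i\nu\cdot\eta}-1).\tag{4}$$
Each bracket has cost at most $2^{1/\rho}$.

If $\mu|\nu|\le1$, the first bracket has cost $O(\mu|\nu|)$. Indeed, the function $(e^{i\mu\nu\cdot\zeta}-1)\chi(\zeta)$ and each of its derivatives are $O(\mu|\nu|)$. So its Fourier coefficients have $\ell^\rho$ quasi-norm $O(\mu|\nu|)$, and we substitute $\zeta=\xi/\mu$ in its Fourier series.

Hence the first bracket has cost $\lesssim(\mu|\nu|)^\varepsilon$ for every $\nu$. By (3) and (4), $\sigma_t$ has cost $\lesssim\mu^\varepsilon$. ∎

**Lemma 5 (summing over scales).** *Let $E\subset[N]$, $\tau>0$, and $0<\varepsilon_j<s_j$ for $j\in E$. For $a,b\in\mathbb Z^E$ put*
$$\kappa(a,b)=\prod_{j\in E}\Big(2^{\varepsilon_ja_j+(s_j-\varepsilon_j)b_j}+2^{(s_j-\varepsilon_j)a_j+\varepsilon_jb_j}\Big).$$
*Then all nonnegative families $(X_a)$ and $(Y_b)$ satisfy*
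$$\sum_{a,b}\big(\kappa(a,b)X_aY_b\big)^\tau\lesssim\sum_{H\subset E}\Big(\sup_a2^{a\cdot s_H}X_a\Big)^\tau\Big(\sup_b2^{b\cdot s_{E\setminus H}}Y_b\Big)^\tau.$$

*Proof.* The case $E=\emptyset$ is trivial. Suppose $|E|=1$ and drop the index $j$. Write $X^{(t)}=\sup_a2^{at}X_a$ for $t\in\{0,s\}$, and likewise for $Y$. We may assume that these four numbers are positive and finite. For $0<\theta<1$,
$$2^{\theta sa}X_a\le\min\big(2^{\theta sa}X^{(0)},\ 2^{-(1-\theta)sa}X^{(s)}\big).$$
Summing the two geometric series on either side of $2^{sa}=X^{(s)}/X^{(0)}$ gives
$$\|2^{\theta sa}X_a\|_{\ell^\tau}\lesssim (X^{(0)})^{1-\theta}(X^{(s)})^\theta.$$
Multiply this by the same bound for $Y$, with $1-\theta$ in place of $\theta$:
$$\|2^{\theta sa}X_a\|_{\ell^\tau}\|2^{(1-\theta)sb}Y_b\|_{\ell^\tau}\lesssim(X^{(s)}Y^{(0)})^\theta(X^{(0)}Y^{(s)})^{1-\theta}\le\max(X^{(s)}Y^{(0)},X^{(0)}Y^{(s)}).$$
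The choices $\theta=\varepsilon/s$ and $\theta=1-\varepsilon/s$ prove the case $|E|=1$.

For larger $E$, apply this case to one pair $(a_j,b_j)$ with the other indices frozen. Each of the two resulting terms is again a function of the remaining $a$'s times a function of the remaining $b$'s. Induction on $|E|$ finishes the proof. ∎

## 3. A Leibniz rule that can be iterated

An **array** of width $K$ is a family $F=(F_a)_{a\in\mathbb Z^N}$ of band-limited functions, only finitely many of them nonzero, such that $F_a$ has spectrum in
$$\{\xi:\ |\xi_j|\le K2^{a_j}\text{ for all }j\}.$$
We regard $F$ as a decomposition of the function $\Sigma F=\sum_aF_a$. Define
$$(D^\beta F)_a=D^\beta F_a,\qquad (FG)_c=\sum_{a\vee b=c}F_aG_b,$$
where $\vee$ is the componentwise maximum. Differentiation preserves the width, and widths add under multiplication. Clearly
$$\Sigma(D^\beta F)=D^\beta\Sigma F,\qquad\Sigma(FG)=\Sigma F\cdot\Sigma G.\tag{5}$$

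We measure an array through the derivatives of its partial sums and through its weighted pieces. For $t\ge0$ and $k\in\mathbb Z$, define two functions of $(a,\xi)\in\mathbb Z\times\mathbb R^d$:
$$S_k^t(a,\xi)=\mathbf 1_{a\le k}\,|\xi|^t,\qquad \Delta_k^t(a,\xi)=\mathbf 1_{a=k}\,2^{kt}.$$
A **test of order** $s\in[0,\infty)^N$ is a product $P(a,\xi)=\prod_jP_j(a_j,\xi_j)$ in which each $P_j$ is $S^{s_j}_{k_j}$ or $\Delta^{s_j}_{k_j}$ for some $k_j\in\mathbb Z$. Write $P(a,D)$ for the multiplier with symbol $P(a,\cdot)$, and put
$$PF=\sum_aP(a,D)F_a,\qquad \|F\|_{s,p}=\sup\big\{\|PF\|_p:\ P\text{ a test of order }s\big\}.$$
Taking every $P_j=S_k^0$ with $k$ large shows that
$$\|\Sigma F\|_p\le\|F\|_{0,p}.\tag{6}$$

**Proposition 6.** *Let $p,q,r\in(0,\infty]^N$ and $s,\beta\in[0,\infty)^N$. The following estimates hold with constants depending only on the dimensions, exponents, orders and widths.*

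*(a) (Leaves.) Let $p\ge1$, let $f$ be a Schwartz function, and let $M\in\mathbb N$. Define an array of width 3 by $\hat F_a(\xi)=\hat f(\xi)\prod_j\psi(2^{-a_j}\xi_j)$ for $a\in(-M,M]^N$, and $F_a=0$ otherwise. Then*
$$\|F\|_{s,p}\lesssim\|D^sf\|_p.$$

*(b) (Derivatives.) If $\beta$ is $p$-admissible, then every array $F$ satisfies*
$$\|D^\beta F\|_{s,p}\lesssim\|F\|_{s+\beta,p}.$$

*(c) (Products.) If $1/r=1/p+1/q$ and $s$ is $r$-admissible, then all arrays $F,G$ satisfy*
$$\|FG\|_{s,r}\lesssim\sum_{J\subset[N]}\|F\|_{s_J,p}\,\|G\|_{s_{[N]\setminus J},q}.$$

*Proof.* Fix a test $P$ of order $s$.

**(a)** The function $PF$ is obtained from $D^sf$ by a multiplier $\prod_jm_j(\xi_j)$. Each $m_j$ is zero or has one of the forms
$$\chi(2^{-k}\xi_j)-\chi(2^M\xi_j),\qquad |2^{-k}\xi_j|^{-s_j}\psi(2^{-k}\xi_j).$$
The corresponding kernels have $L^1$ norms bounded independently of $k$ and $M$. Minkowski's inequality gives the claim.

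For the next two parts, note that (1) with $s_j>0$ is exactly the hypothesis of Lemma 4 for $t=s_j$, $d=d_j$ and $\rho=\min(1,p^j,\dots,p^N)$.

**(b)** Let $P'$ be the test obtained from $P$ by replacing $s$ with $s+\beta$. Then $P(D^\beta F)=m(D)P'F$, where $m$ is the product of $|2^{-k_j}\xi_j|^{\beta_j}$ over those $j$ for which $P_j=\Delta_{k_j}^{s_j}$. For these $j$, the spectrum of $P'F$ lies in $\{|\xi_j|\le K2^{k_j}\}$. Lemmas 3 and 4(a) give $\|m(D)P'F\|_p\lesssim\|P'F\|_p$.

**(c)** By definition, $P(FG)$ is the sum over $a,b$ of the bilinear multipliers with symbols $P(a\vee b,\xi+\eta)$ applied to $(F_a,G_b)$. In a single parameter we have the identities
$$
\begin{aligned}
\Delta_k^t(a\vee b,\xi+\eta)&=\Delta_k^t\otimes S_k^0+S_{k-1}^0\otimes\Delta_k^t,\\
S_k^0(a\vee b,\xi+\eta)&=S_k^0\otimes S_k^0,\\
S_k^t(a\vee b,\xi+\eta)&=S_k^t\otimes S_k^0+S_k^0\otimes S_k^t+\sigma_t(\xi,\eta)\sum_{a',b'\le k}\Delta_{a'}^0\otimes\Delta^0_{b'}\qquad(t>0).
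\end{aligned}
$$
Here the left factor of each $\otimes$ is evaluated at $(a,\xi)$, and the right factor at $(b,\eta)$.

Use the appropriate identity for each $P_j$ and multiply out. This gives at most $3^N$ terms. Fix one of them, and let $I$, $I'$ and $E$ be the sets of parameters in which the first, second and third summand was chosen. These sets partition $[N]$. The contribution of this term to $P(FG)$ is
$$W=\sum_{\substack{a,b\in\mathbb Z^E\\ a_j,b_j\le k_j}}B_m(Q_aF,\,Q'_bG),\qquad m=\prod_{j\in E}\sigma_{s_j}(\xi_j,\eta_j).$$
Here $Q_a$ and $Q'_b$ are tests of orders $s_I$ and $s_{I'}$. For $j\in E$ their $j$-th factors are $\Delta^0_{a_j}$ and $\Delta^0_{b_j}$. Only finitely many summands are nonzero, and for $E=\emptyset$ the sum is a single product.

Put $X_a=\|Q_aF\|_p$ and $Y_b=\|Q_b'G\|_q$. For $j\in E$ we have $|\xi_j|\lesssim2^{a_j}$ on the spectrum of $Q_aF$, and $|\eta_j|\lesssim2^{b_j}$ on that of $Q_b'G$. Lemmas 3 and 4(b) therefore give, with $\tau=\min(1,r^1,\dots,r^N)$,
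$$\|W\|_r^\tau\lesssim\sum_{a,b}\big(\kappa(a,b)X_aY_b\big)^\tau.$$

For every $H\subset E$, the function $2^{a\cdot s_H}Q_a$ is a test of order $s_{I\cup H}$. Likewise $2^{b\cdot s_{E\setminus H}}Q'_b$ is a test of order $s_{I'\cup(E\setminus H)}$. So Lemma 5 yields
$$\|W\|_r\lesssim\sum_{H\subset E}\|F\|_{s_{I\cup H},p}\,\|G\|_{s_{I'\cup(E\setminus H)},q}.$$
The sets $I\cup H$ and $I'\cup(E\setminus H)$ are complementary in $[N]$, which proves (c). ∎

## 4. Proof of Theorem 1

We use two immediate properties of admissibility.

* **(A)** A sum of two $p$-admissible orders is $p$-admissible. In each coordinate, either both summands are even, or one of them satisfies the inequality in (1) and then so does the sum.
* **(B)** If $s$ is $r$-admissible and $p\ge r$, then every $s_J$ is $p$-admissible.

Fix $M$. Let $F^l$ be the array associated with $f_l$ in Proposition 6(a). For internal $v$ put $F^v=D^{\beta^v}\prod_wF^w$, where $w$ runs over the children of $v$. All these arrays have width at most $3n$.

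Define
$$R_l(s)=\|D^sf_l\|_{p_l},\qquad R_v(s)=\sum_{(J_w)}\prod_wR_w\big((s+\beta^v)_{J_w}\big).$$
The sum runs over all partitions of $[N]$ into possibly empty sets $J_w$ indexed by the children of $v$. Such a partition selects one child in each parameter, and the recursion hands that child all the derivatives accumulated so far in that parameter. Hence $R_{\rm root}(0)$ is exactly the right side of (2).

We claim that, uniformly in $M$,
$$\|F^v\|_{s,p_v}\lesssim R_v(s)\qquad\text{for every }p_v\text{-admissible }s.\tag{7}$$
For a leaf this is Proposition 6(a). Let $v$ be internal, and assume (7) for its children. By (A), the order $s+\beta^v$ is $p_v$-admissible. Apply Proposition 6(b), and then apply Proposition 6(c) repeatedly to split off one child at a time:
$$\|F^v\|_{s,p_v}\lesssim\Big\|\prod_wF^w\Big\|_{s+\beta^v,p_v}\lesssim\sum_{(J_w)}\prod_w\|F^w\|_{(s+\beta^v)_{J_w},p_w}\lesssim R_v(s).$$
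Property (B) justifies each use of Proposition 6(c) and of the induction hypothesis. This proves (7).

Put $f_l^M=\Sigma F^l$. By (5), (6) and (7),
$$\|T(f_1^M,\dots,f_n^M)\|_r=\|\Sigma F^{\rm root}\|_r\le\|F^{\rm root}\|_{0,r}\lesssim R_{\rm root}(0).$$
The Fourier transform of $f_l^M$ is $\hat f_l$ times the factor $\prod_j\big(\chi(2^{-M}\xi_j)-\chi(2^M\xi_j)\big)$. This factor is uniformly bounded and tends to 1 almost everywhere as $M\to\infty$.

Since $T$ is a multilinear multiplier with a polynomially bounded symbol, dominated convergence gives $T(f_1^M,\dots,f_n^M)\to T(f_1,\dots,f_n)$ pointwise. Fatou's lemma gives (2). ∎

**Remark.** The same proof applies when each $L^{p^j}(\mathbb R^{d_j})$ is itself a mixed-norm space. The minima in (1) and in Lemma 3 are then taken over all exponents attached to $x_j,\dots,x_N$.

## 5. Proof of Theorem 2

This section is not needed for Theorem 1. It uses one published fact [4, Lemma 1]: if $t>0$ is not an even integer and $\Phi\ge0$ is a nonzero Schwartz function on $\mathbb R^d$, then
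$$|D^t\Phi(y)|\gtrsim|y|^{-d-t}\qquad\text{for all large }|y|.\tag{8}$$

Suppose that (2) holds but some $\beta^v$ is not $p_v$-admissible. Then there are indices $j\le i$ such that $t=\beta_j^v$ is not in $\{0,2,4,\dots\}$ and, with $d=d_j$,
$$d+t\le d/p_v^i.\tag{9}$$

**Step 1: isolating the vertex.** Let $D_j^t$ denote the derivative of order $t$ in $x_j$ alone, and put
$$U(g_1,\dots,g_n)=D_j^t\Big(\prod_{l\in L(v)}g_l\Big)\prod_{l\notin L(v)}g_l.$$
For $\xi=(\xi^1,\dots,\xi^n)\in(\mathbb R^{\mathbf d})^n$, write $\xi^w=\sum_{l\in L(w)}\xi^l$. The symbol of $T$ is
$$|\xi_j^v|^t\,\Omega(\xi),\qquad \Omega(\xi)=\prod_{(w,k)\ne(v,j)}|\xi_k^w|^{\beta_k^w},$$
where $w$ ranges over the internal vertices.

The sets $L(w)$ are distinct. So a generic point $\omega$ of the subspace $\{\omega_j^v=0\}$ has $\omega_k^w\ne0$ for all $(w,k)\neq(v,j)$. Then $\Omega$ is smooth and positive near $\omega$. After a smooth cutoff, a Fourier expansion gives
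$$1/\Omega(\omega+\xi)=\sum_\nu c_\nu e^{i\nu\cdot\xi}$$
whenever all $|\xi_k^l|\le\gamma$, for some $\gamma>0$. The coefficients $c_\nu$ decay rapidly.

Let $g_1,\dots,g_n$ be Schwartz functions with spectra in $\{|\xi_k|\le\gamma\text{ for all }k\}$. Set $f_{l,\nu}(x)=e^{i\omega^l\cdot x}g_l(x+\nu^l)$. Comparing symbols, we find
$$|U(g_1,\dots,g_n)|=\Big|\sum_\nu c_\nu T(f_{1,\nu},\dots,f_{n,\nu})\Big|.$$
Lemmas 3 and 4(a), with $\rho=1$, give $\|D^\alpha f_{l,\nu}\|_{p_l}\lesssim_\alpha\|g_l\|_{p_l}$ uniformly in $\nu$. Hence (2) implies
$$\|U(g_1,\dots,g_n)\|_r\lesssim\prod_l\|g_l\|_{p_l}.$$
This inequality is invariant under dilations of the variables $x_k$ with $k\ne j$. It therefore holds for all Schwartz functions with compact spectra in $\{|\xi_j|\le\gamma\}$.

Fix a Schwartz function $\phi\ge0$ on $\mathbb R^d$ with $\phi(0)>0$ and spectrum in $\{|\xi_j|\le\gamma\}$. Let each $h_l$ be a finite sum of products of a function of $x_j$ and a function of the other variables, all bounded and compactly supported. Then, with $*_j$ denoting convolution in $x_j$,
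$$\|U(\phi*_jh_1,\dots,\phi*_jh_n)\|_r\lesssim\prod_l\|h_l\|_{p_l}.\tag{10}$$
To see this, convolve in the other variables with a band-limited Schwartz approximate identity, and use Minkowski's inequality and Fatou's lemma.

**Step 2: contradicting (10).** For large $R$, define functions on $\mathbb R^d$ by
$$u_l(y)=\mathbf 1_{|y|\le1}\quad(l\in L(v)),\qquad u_l(y)=(1+|y|)^{-d/p_l^i}\,\mathbf 1_{|y|\le R}\quad(l\notin L(v)).$$
Let $V=U(\phi*u_1,\dots,\phi*u_n)$, a function on $\mathbb R^d$. By (8) and (9),
$$|V(y)|\gtrsim|y|^{-d/r^i}\qquad(C\le|y|\le R-1),$$
with constants independent of $R$. In the definitions of $h_l$ below, each variable that is not displayed carries the indicator function of a fixed unit cube.

If $i=j$, take $h_l=u_l(x_j)$. Then (10) gives
$$(\log R)^{1/r^i}\lesssim(\log R)^{1/r^i-1/p_v^i}.\tag{11}$$

If $i>j$, choose disjoint unit cubes $I_a\subset\mathbb R^{d_i}$ and take
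$$h_l=\sum_{a\in\mathbb Z^d,\ |a|\le2R}u_l(x_j-a)\,\mathbf 1_{I_a}(x_i).$$
The function on the left of (10) is $\sum_aV(x_j-a)\mathbf 1_{I_a}(x_i)$. For $|x_j|\le R$, its $L^{r^i}(dx_i)$ quasi-norm is $\gtrsim(\log R)^{1/r^i}$.

The $L^{p_l^i}(dx_i)$ norm of $h_l$ vanishes for $|x_j|>3R$. It is $O(1)$ if $l\in L(v)$, and $O((\log R)^{1/p_l^i})$ otherwise. Since $x_i$ is integrated before $x_j$, inequality (10) gives (11) with both sides multiplied by $R^{d/r^j}$.

Thus (11) holds in both cases. It is false for large $R$, because $1/p_v^i>0$ by (9). ∎

## References

[1] C. Benea and C. Muscalu, *Quasi-Banach valued inequalities via the helicoidal method*, J. Funct. Anal. 273 (2017); arXiv:1609.01090.

[2] C. Benea and Y. Zhai, *Multi-parameter flag Leibniz rules of arbitrary complexity in mixed-norm spaces*, arXiv:2107.01426 (2021). Our comments refer to the arXiv text.

[3] J. Bourgain and D. Li, *On an endpoint Kato–Ponce inequality*, Differential Integral Equations 27 (2014), 1037–1072.

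[4] L. Grafakos and S. Oh, *The Kato–Ponce inequality*, Comm. Partial Differential Equations 39 (2014); arXiv:1303.5144.

[5] T. Kato and G. Ponce, *Commutator estimates and the Euler and Navier–Stokes equations*, Comm. Pure Appl. Math. 41 (1988).

[6] C. Kenig, G. Ponce and L. Vega, *Well-posedness and scattering results for the generalized Korteweg–de Vries equation via the contraction principle*, Comm. Pure Appl. Math. 46 (1993).

[7] C. Muscalu, *Paraproducts with flag singularities I. A case study*, Rev. Mat. Iberoam. 23 (2007). See also *Flag paraproducts*, arXiv:0811.2395.

[8] C. Muscalu, J. Pipher, T. Tao and C. Thiele, *Bi-parameter paraproducts*, Acta Math. 193 (2004); arXiv:math/0310367.

[9] C. Muscalu and W. Schlag, *Classical and Multilinear Harmonic Analysis*, Vol. II, Cambridge University Press, 2013.

[10] S. Oh and X. Wu, *On $L^1$ endpoint Kato–Ponce inequality*, Math. Res. Lett. 27 (2020).
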